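\documentclass[a4paper]{amsart}
\usepackage{amssymb}

\newtheorem{dfn}{Definition}[section]
\newtheorem{prop}[dfn]{Proposition}
\newtheorem{theo}[dfn]{Theorem}
\newtheorem{cor}[dfn]{Corollary}
\newtheorem{ex}[dfn]{Example}
\newtheorem{lem}[dfn]{Lemma}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\ra}{\rightarrow}
\newcommand{\Cc}{\mathcal{C}^{\infty}_{c}}
\newcommand{\Ci}{\mathcal{C}^{\infty}}
\newcommand{\Ed}{\mathcal{E}'}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\fl}{\mathfrak{l}}
\newcommand{\eps}{\varepsilon}

\title[Reconstruction of Lie groupoids without comultiplication]
{Reconstruction of Lie groupoids and of their generalized morphisms
from convolution algebras without comultiplication}
\author{Claude}
\date{Autonomous unpublished manuscript}

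\begin{document}

\begin{abstract}
We show that a large class of Lie groupoids, which need be neither
\'etale nor proper, can be recovered from their convolution algebras
without a coalgebra structure. Let $G$ and $H$ be Hausdorff Lie
groupoids. Suppose that the isotropy groups of $H$ have only trivial
convolution units; we prove that this holds for all closed subgroups of
simply connected solvable Lie groups. Then the
$\Cc(G)$-$\Cc(H)$-bimodules of rank one correspond exactly to the
principal $H$-bundles over $G$ twisted by a line bundle, and the
condition on $H$ is necessary. If the condition holds only on a dense
set, the topological algebra $\Cc(H)$ with the action of the functions on
the base still determines $H$ among all Lie groupoids. A simply connected
solvable Lie group is determined by the topological algebra alone.
\end{abstract}

\maketitle

\section{Introduction}

Noncommutative geometry replaces a singular space by the convolution
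algebra $\Cc(G)$ of a Lie groupoid $G$ which presents it \cite{Con}.
Maps between such spaces are principal bundles, and they are replaced by
bimodules. Aretz and Blohmann \cite{AB} proved that, after bornological
completion, this is a functor on the Morita $2$-category of all Lie
groupoids. One would like to know what the functor forgets, and which
bimodules are in its image.

For \'etale groupoids there is a complete answer in terms of an additional
structure. Mr\v{c}un \cite{Mrc} recovered an \'etale Lie groupoid from the
Hopf algebroid $\Cc(G)$. Kali\v{s}nik and Mr\v{c}un \cite{KM} recovered a
principal bundle from its bimodule with comultiplication, and obtained an
equivalence of Morita categories. In both cases the points of the
geometric object are the germs of grouplike elements. Later work on
groupoids which are not \'etale uses bialgebroids of transversal
distributions \cite{KM2,Kal}, so it also relies on a comultiplication.
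The comultiplication, however, is dual to the pointwise product of
functions on $G$, and so it comes close to remembering the manifold $G$
itself. Some extra information is certainly needed in general: the groups
$\ZZ/4$ and $(\ZZ/2)^{2}$ have isomorphic complex convolution algebras,
and so do the tori of dimensions one and two.

In the \'etale case there is another approach, which keeps only the
algebra of functions on the base. It goes back to Kumjian and Renault
\cite{Ren}, and it was extended to groupoids with isotropy in
\cite{CRST,Ste}. Steinberg \cite{Ste} reduced the problem, for ample
groupoids, to the triviality of units in the group rings of the isotropy
groups. These theories use the discreteness of the source fibres. They do
not apply to actions of connected Lie groups, or even to flows.

In this paper we treat Hausdorff Lie groupoids with orbits and isotropy
groups of arbitrary, varying dimension. We say that a Lie group $L$ has
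\emph{trivial units} if the only invertible elements of the convolution
algebra $\Ed(L)$ of compactly supported distributions are the multiples of
Dirac masses. Our main result (Theorem \ref{main}) states that the functor
$\Cc$ identifies the principal $H$-bundles over $G$, twisted by a line
bundle, with the $\Cc(G)$-$\Cc(H)$-bimodules which are locally free of
rank one, for all $G$, if and only if the isotropy groups of $H$ have
trivial units. Neither the algebras nor the bimodules carry a
comultiplication. The condition holds for closed subgroups of simply
connected solvable groups and for left-orderable discrete groups, and it
fails for any group with a nontrivial compact subgroup (Theorem
\ref{units}).

For isomorphisms it is enough to have the condition on a dense set, and
only for one of the two groupoids. In this case every isomorphism of
topological algebras $\Cc(G)\cong\Cc(H)$ which respects the functions on
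the base comes from an isomorphism of Lie groupoids and a cocycle (Theorem
\ref{iso}). This covers all Hausdorff Lie groupoids with generically
trivial isotropy, however complicated the singular orbits and their
isotropy groups may be, and all actions of simply connected solvable
groups. It also shows that a simply connected solvable Lie group is
determined by its convolution algebra alone (Corollary \ref{groups}).
Related results are the theorem of Campos, Petersen, Robert-Nicoud and
Wierstra on enveloping algebras of nilpotent Lie algebras \cite{CPRW}, the
results of Belti\c{t}\u{a} and Belti\c{t}\u{a} on $C^{*}$-algebras of
certain nilpotent groups \cite{BB}, and the theorem of Francis that the
singular foliations of the line generated by the vector fields
$x^{k}\partial_{x}$ have distinct smooth algebras \cite{Fra2}.

The idea of reducing reconstruction to units is taken from \cite{Ste}, and
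for discrete groups the argument about units is Higman's \cite{Hig}. The
description of module maps by families of distributions is in the spirit
of \cite{LMV}. For connected groups we use a noncommutative form of
Titchmarsh's convolution theorem, which we prove in Section
\ref{sec:units}; the absence of zero divisors for supersolvable groups is
due to Garncarek \cite{Gar}.

We do not remove the action of the functions on the base, except for
bundles of groups. Example \ref{gamma} shows that some local condition on
bimodules is unavoidable: already $\Cc(\RR)$ has invertible bimodules
which are not geometric. Also, unlike \cite{KM}, we assume that all
groupoids are Hausdorff.

\section{Preliminaries}

The base field $\FF$ is $\RR$ or $\CC$. Manifolds are smooth, Hausdorff
and second countable. Spaces of test functions carry their usual
LF-topology. We use the closed graph, open mapping and Banach--Steinhaus
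theorems for LF-spaces \cite{Gro}.

\subsection{Lie groupoids and principal bundles}

Our reference is \cite{MM}. Throughout, $G$ and $H$ are Lie groupoids over
$M$ and $N$ respectively, with source $s$ and target $t$. We write
$G^{x}=t^{-1}(x)$, and $G(x,y)$ for the arrows from $x$ to $y$. The map
$s|_{G^{x}}$ has constant rank \cite[Theorem 5.4]{MM}. Every arrow lies on
a local bisection, that is, on a section $b\colon U\ra G$ of $s$ such that
$t\circ b$ is an open embedding.

A principal $H$-bundle over a manifold $X$ is a surjective submersion
$\pi\colon P\ra X$ with a right action of $H$ along a map
$\phi\colon P\ra N$, which is free and transitive on the fibres
$P_{x}=\pi^{-1}(x)$. It is locally isomorphic to a bundle of the form
\[
\psi^{*}H=\{(x,h)\in U\times H\,|\,\psi(x)=t(h)\},
\qquad \psi\colon U\ra N .
\]
Any equivariant map of principal bundles over $X$ is an isomorphism. A
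principal $H$-bundle over $G$ is a principal $H$-bundle over $M$ with a
left action of $G$ along $\pi$ which commutes with the action of $H$. A
\emph{twisted principal $H$-bundle over $G$} is a pair $(P,\Lambda)$,
where $P$ is a principal $H$-bundle over $G$ and $\Lambda$ is an
$\FF$-line bundle over $M$ with a linear action of $G$.

\subsection{The bimodule associated to a principal bundle}

Fix smooth left Haar systems $\lambda$ on $G$ and $\mu$ on $H$, and put
$A=\Cc(G)$ and $B=\Cc(H)$. Let $\Cc(P,\Lambda)$ be the space of compactly
supported sections of $\pi^{*}\Lambda$. It is an $A$-$B$-bimodule, with
\begin{align}
(ae)(p)&=\int_{G^{\pi(p)}}a(k)\,k\cdot e(k^{-1}p)\,d\lambda^{\pi(p)}(k),
\label{left}\\
(eb)(p)&=\int_{H^{\phi(p)}}e(ph)\,b(h^{-1})\,d\mu^{\phi(p)}(h).
\label{right}
\end{align}
For $P=G=H$ and trivial $\Lambda$ both formulas give the convolution
product. The algebra $\Ci(M)$ acts on $\Cc(P,\Lambda)$ through $\pi$. It
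acts on $A$ from the left through $t$ and from the right through $s$.
Formula (\ref{right}) makes sense for a principal $H$-bundle and a line
bundle over any manifold.

We need three facts. First, let $\fm_{x}$ be the ideal of functions
vanishing at $x$. By Hadamard's lemma, $\fm_{x}\Cc(P,\Lambda)$ is the
kernel of the restriction to $P_{x}$. In particular $\fm_{x}A$ is the
kernel of the restriction to $G^{x}$.

Secondly, for $f\in\Cc(M)$ there is a sequence $a_{n}\in A$ with
\begin{equation}\label{approx}
t(\supp a_{n})\subset\supp f,\qquad a_{n}a\ra fa\quad\text{for all }a\in A .
\end{equation}
It is obtained by rescaling a bump function of fibrewise integral one in a
tubular neighbourhood of $M$ whose fibres lie in those of $t$, and
multiplying by $f$.

Thirdly, we use the Dixmier--Malliavin theorem for Lie groupoids
\cite{Fra}: if $G$ acts on a manifold $P$, every element of $\Cc(P)$ is a
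finite sum of elements $ae$ with $a\in A$ and $e\in\Cc(P)$. It follows
that $\Cc(P,\Lambda)=A\,\Cc(P,\Lambda)$. Indeed, by a partition of unity
we may work over an open set $U$ on which $\Lambda$ is trivial. For $a$
supported in $G|_{U}$, the twisting in (\ref{left}) only multiplies $a$ by
a fixed nowhere vanishing function.

\subsection{Bimodules of rank one}

The module $\Cc(\psi^{*}H)$ plays the role of the free module of rank one
over $B$, pulled back along $\psi$.

\begin{dfn}\rm\label{rankone}
An $A$-$B$-bimodule $E$ is \emph{of rank one} if it is an LF-space with a
left action of $\Ci(M)$, the three actions are separately continuous, and
the following conditions hold.
\begin{enumerate}
\item[(i)] $E=AE$, and $f(ae)=(fa)e$ and $a(fe)=(af)e$ for $f\in\Ci(M)$,
$a\in A$ and $e\in E$.
\item[(ii)] $M$ is covered by open sets $U$ for which there are a smooth
map $\psi\colon U\ra N$ and a continuous injection
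$\iota\colon\Cc(\psi^{*}H)\ra E$, linear over $\Ci(M)$ and over $B$, with
image $\Cc(U)E$.
\end{enumerate}
We call $(U,\psi,\iota)$ a \emph{chart} of $E$.
\end{dfn}

Isomorphisms of such bimodules are understood to be homeomorphisms. By (i)
they are automatically $\Ci(M)$-linear. The bimodules $\Cc(P,\Lambda)$ are
of rank one.

\section{Units in the convolution algebra of a Lie group}\label{sec:units}

For a Lie group $L$, the product in $\Ed(L)$ is given by
$\langle u*v,f\rangle=\langle u(k)\otimes v(l),f(kl)\rangle$, and the unit
is $\delta_{1}$. In this section we take $\FF=\CC$. Triviality of units
over $\CC$ implies it over $\RR$.

\subsection{Supports}

Let $\chi\colon L\ra\RR$ be a continuous homomorphism. For $u\in\Ed(L)$
put
\[
h_{\chi}(u)=\max\chi(\supp u),\qquad h_{\chi}(0)=-\infty .
\]
Clearly $h_{\chi}(u*v)\le h_{\chi}(u)+h_{\chi}(v)$. If $L$ is a vector
group then equality holds, by the theorem of Titchmarsh and Lions
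\cite[Theorem 4.3.3]{Hor}. We extend this by expanding a distribution in
its moments along the commutator subgroup. The argument is modelled on the
classical proof that the Gauss norm is multiplicative on bounded power
series.

\begin{prop}\label{titch}
If $L$ is simply connected and solvable, then
$h_{\chi}(u*v)=h_{\chi}(u)+h_{\chi}(v)$ for all $u,v\in\Ed(L)$. In
particular, $\Ed(L)$ has no zero divisors.
\end{prop}

\begin{proof}
Write $h=h_{\chi}$ and assume $u,v\neq0$. Let $\fl$ be the Lie algebra of
$L$ and $\fn=[\fl,\fl]$. The subgroup $[L,L]$ is closed, nilpotent and
diffeomorphic to $\fn$ by $\exp$. The quotient $q\colon L\ra V=L/[L,L]$ is
a vector group, and it has a smooth section $\sigma$. The map $\chi$
factors through $V$, so $h$ is also defined on $\Ed(V)$. The formula
$l=\exp(X(l))\,\sigma(q(l))$ defines a diffeomorphism
$(X,q)\colon L\ra\fn\times V$. With $\tau=q(l)$ and $\tau'=q(l')$ we have
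\[
X(ll')=X(l)\bullet\mathrm{Ad}_{\sigma(\tau)}X(l')\bullet\omega(\tau,\tau'),
\]
where $\bullet$ is the Campbell--Hausdorff product, which is polynomial,
and $\omega\colon V\times V\ra\fn$ is smooth.

By Lie's theorem there are linear coordinates $x_{1},\dots,x_{d}$ on
$\fn_{\CC}$ such that the subspaces $\fn_{i}=\{x_{1}=\dots=x_{i}=0\}$ are
ideals of $\fl_{\CC}$. As $\fn$ consists of sums of commutators, it acts
trivially on the lines $\fn_{i-1}/\fn_{i}$. Regarding $x_{i}$ as a
function on $L$, we obtain
\[
x_{i}(ll')=x_{i}(l)+\gamma_{i}(\tau)\,x_{i}(l')+R_{i}.
\]
Here $\gamma_{i}$ is smooth and nowhere zero, and $R_{i}$ is a polynomial
in the $x_{j}(l)$ and $x_{j}(l')$ with $j<i$, whose coefficients are
smooth in $(\tau,\tau')$. Assign to $x_{1},x_{2},\dots$ successively
positive integer weights $w_{1},w_{2},\dots$, so that all monomials of
$R_{i}$ have weight less than $w_{i}$. For a multi-index $\alpha$ put
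$|\alpha|=\sum w_{i}\alpha_{i}$ and
\[
u_{\alpha}=q_{*}(x^{\alpha}u)\in\Ed(V).
\]
Expanding $x^{\alpha}(ll')$ gives
\begin{equation}\label{moments}
(u*v)_{\alpha}=\sum_{\beta+\beta'=\alpha}\binom{\alpha}{\beta}
(\gamma^{\beta'}u_{\beta})*v_{\beta'}
+\sum_{|\beta|+|\beta'|<|\alpha|}r_{\beta\beta'} ,
\end{equation}
where $r_{\beta\beta'}$ is the image of a smooth multiple of
$u_{\beta}\otimes v_{\beta'}$ under the addition map of $V$. Thus
$h(r_{\beta\beta'})\le h(u_{\beta})+h(v_{\beta'})$.

Polynomials are dense in $\Ci(\fn)$. Hence $u$ vanishes over an open
subset of $V$ if and only if all $u_{\alpha}$ vanish on it, and
$h(u)=\sup_{\alpha}h(u_{\alpha})$. For $\eps>0$ put
\[
h^{\eps}(u)=\max_{\alpha}\big(h(u_{\alpha})-\eps|\alpha|\big).
\]
The maximum is attained at finitely many indices, and
$h^{\eps}(u)\ra h(u)$ as $\eps\ra0$. Let $\beta_{0}$ and $\beta_{0}'$ be
the lexicographically largest indices which attain it for $u$ and for $v$.
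Put $\alpha=\beta_{0}+\beta_{0}'$ and
$m=h^{\eps}(u)+h^{\eps}(v)+\eps|\alpha|$.

By the theorem of Titchmarsh and Lions, the term of (\ref{moments})
indexed by $(\beta_{0},\beta_{0}')$ has $h=m$. In any other term of the
first sum we have $\beta>\beta_{0}$ or $\beta'>\beta_{0}'$
lexicographically, so it has $h<m$. The terms of the second sum have $h<m$
because $|\beta|+|\beta'|<|\alpha|$. Therefore
\[
h(u*v)\ge h((u*v)_{\alpha})=m\ge h^{\eps}(u)+h^{\eps}(v).
\]
Now let $\eps\ra0$.
\end{proof}

\subsection{Groups with trivial units}

\begin{theo}\label{units}
Let $L$ be a Lie group with identity component $L^{0}$.

(i) If $L^{0}$ is simply connected and solvable and $L/L^{0}$ is
left-orderable, then $L$ has trivial units.

(ii) If $L$ has trivial units, so does every closed subgroup of $L$.

(iii) If $L$ has a nontrivial compact subgroup, it does not have trivial
units.

In particular, a connected solvable Lie group has trivial units if and
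only if it is simply connected.
\end{theo}

\begin{proof}
(i) Let $u*v=\delta_{1}$. Suppose first that $L$ is connected; we use
induction on $\dim L>0$. Choose a nontrivial $\chi\colon L\ra\RR$ and
$Y\in\fl$ with $d\chi(Y)=1$. Then $L=L_{1}\rtimes\exp(\RR Y)$, where
$L_{1}=\ker\chi$ is simply connected and solvable. The numbers
$h_{\chi}(u)+h_{-\chi}(u)$ and $h_{\chi}(v)+h_{-\chi}(v)$ are nonnegative,
and their sum is zero by Proposition \ref{titch}. So $u$ and $v$ are each
supported on one coset of $L_{1}$. After replacing them by
$\delta_{l^{-1}}*u$ and $v*\delta_{l}$, we may assume that both are
supported on $L_{1}$. By \cite[Theorem 2.3.5]{Hor} they have unique
expressions
\[
u=\sum_{j=0}^{m}u_{j}*Y^{j},\qquad v=\sum_{j=0}^{n}v_{j}*Y^{j},
\]
with $u_{j},v_{j}\in\Ed(L_{1})$ and $u_{m},v_{n}\neq0$. The commutator with
$Y$ preserves $\Ed(L_{1})$. So the coefficient of $Y^{m+n}$ in $u*v$ is
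$u_{m}*v_{n}$, which is nonzero by Proposition \ref{titch}. Hence $m=n=0$,
and the inductive hypothesis applies.

In general, let $S,S'\subset L/L^{0}$ be the finite sets of components
which meet $\supp u$ and $\supp v$. The largest element of $SS'$ has the
form $s\cdot\max S'$, so it has a unique expression as a product. The same
holds for the smallest one. Since $\Ed(L^{0})$ has no zero divisors,
$u*v$ is nonzero on both these components. Thus $SS'$, $S$ and $S'$ are
singletons, and a translation reduces us to the connected case.

(ii) For a closed subgroup $L'$, the algebra $\Ed(L')$ is a unital
subalgebra of $\Ed(L)$.

(iii) The normalized Haar measure $p$ of a compact subgroup is idempotent,
so $\delta_{1}+p$ has the inverse $\delta_{1}-\frac12p$. This unit is
real, so (iii) holds over both fields.

Finally, a connected solvable group which is not simply connected contains
a circle.
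\end{proof}

\section{The principal bundle associated to a bimodule of rank one}

Call a point $y\in N$ \emph{rigid} if $H(y,y)$ has trivial units. The rigid
points form a union of orbits. A principal $H$-bundle $P$ over $X$ is
\emph{generic} if the orbit $\phi(P_{x})$ consists of rigid points for a
dense set of $x\in X$. A bimodule of rank one is \emph{generic} if $M$ is
covered by charts in which $\psi^{*}H$ is generic. If all points of $N$
are rigid, then all bundles and all bimodules of rank one are generic.

\subsection{Isomorphisms of modules}

\begin{lem}\label{smooth}
Let $\nu\colon Y\ra Z$ and $c\colon Y\ra\FF^{\times}$ be arbitrary maps,
where $Y$ and $Z$ are manifolds. If $c\cdot(e\circ\nu)$ is smooth for
every $e\in\Cc(Z)$, then $\nu$ and $c$ are smooth.
\end{lem}

\begin{proof}
Given $y\in Y$, choose $e$ with $e(\nu(y))\neq0$. Then
$c\cdot(e\circ\nu)$ has no zeros on a neighbourhood of $y$. On this
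neighbourhood, for every $f\in\Ci(Z)$, the function $f\circ\nu$ is the
quotient of the smooth functions $c\cdot((fe)\circ\nu)$ and
$c\cdot(e\circ\nu)$. So $\nu$ is smooth, and then so is $c$.
\end{proof}

\begin{prop}\label{key}
Let $P$ and $P'$ be principal $H$-bundles over $X$, with $P$ generic, and
let $\Lambda$ and $\Lambda'$ be line bundles over $X$. Let
$T\colon\Cc(P,\Lambda)\ra\Cc(P',\Lambda')$ be a topological isomorphism
which is linear over $\Ci(X)$ and over $B$. Then there are unique
isomorphisms $\kappa\colon P\ra P'$ and $\ell\colon\Lambda\ra\Lambda'$
over $X$ such that
\[
(Te)(\kappa(p))=\ell(e(p))\qquad\text{for all }e\text{ and }p .
\]
\end{prop}

\begin{proof}
Uniqueness is clear. Since $T$ restricts to an isomorphism over each open
subset of $X$, we may assume that the line bundles are trivial. For
$p'\in P'$ define a distribution $u_{p'}$ on $P$ by
$u_{p'}(e)=(Te)(p')$. It is nonzero because $T$ is surjective. Put
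$x=\pi'(p')$, $z=\phi'(p')$ and $P_{x,z}=P_{x}\cap\phi^{-1}(z)$.

(i) \emph{The distribution $u_{p'}$ is a distribution on the submanifold
$P_{x,z}$.} For $f\in\Ci(N)$, formula (\ref{right}) gives
$((f\circ\phi)e)b=e(fb)$. Hence
\[
T((f\circ\phi)e)\,b=(Te)(fb)=((f\circ\phi')Te)\,b
\]
for all $b\in B$, and so $T((f\circ\phi)e)=(f\circ\phi')Te$. It follows
that $u_{p'}$ is annihilated by the functions $f_{1}\circ\pi$ and
$f_{2}\circ\phi$ with $f_{1}\in\fm_{x}$ and $f_{2}\in\fm_{z}$. The common
zero set of these functions is $P_{x,z}$. Their differentials span its
conormal bundle, because $\pi$ is a submersion and $\phi|_{P_{x}}$ has
constant rank. By Hadamard's lemma and a partition of unity, $u_{p'}$
kills every test function which vanishes on $P_{x,z}$. This proves the
claim. In particular, $P_{x,z}$ is not empty.

(ii) \emph{Equivariance.} Evaluate the identity $(Te)b=T(eb)$ at $p'$. The
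function $(p,h)\mapsto e(ph)b(h^{-1})$ has compact support in
$P_{x,z}\times H^{z}$, so
\[
\int_{H^{z}}(Te)(p'h)\,b(h^{-1})\,d\mu^{z}(h)
=\int_{H^{z}}\langle u_{p'}(p),e(ph)\rangle\,b(h^{-1})\,d\mu^{z}(h).
\]
As $b$ is arbitrary, we get
\begin{equation}\label{equiv}
(Te)(p'h)=\langle u_{p'}(p),e(ph)\rangle\qquad\text{for all }h\in H^{z}.
\end{equation}

(iii) \emph{The distribution $u_{p'}$ is a unit.} Choose
$p_{0}\in P_{x,z}$ and identify $L=H(z,z)$ with $P_{x,z}$ by
$k\mapsto p_{0}k$. Then $u_{p'}$ becomes a distribution $u$ on $L$.
Applying (i) and (ii) to $T^{-1}$ at $p_{0}$, we get a distribution $v$ on
$L$, and for $l\in L$ we have
\[
(Te)(p'l)=\langle u(k),e(p_{0}kl)\rangle,\qquad
(T^{-1}e')(p_{0}l)=\langle v(k),e'(p'kl)\rangle .
\]
Let $K$ be a compact neighbourhood of $p_{0}$ in $P$. The functions
supported in $K$ form a Fr\'echet space, so $T$ maps them to functions
supported in a fixed compact set $K'$. By the first formula, $u$ vanishes
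near $l^{-1}$ whenever $p'l\notin K'$. Thus $u$ has compact support, and
so does $v$. The identities $T^{-1}T=1$ and $TT^{-1}=1$ now say that
$u*v=v*u=\delta_{1}$.

(iv) \emph{Every $u_{p'}$ is a multiple of a Dirac mass.} By (iii), this
is true when $z$ is rigid. Since $z\in\phi(P_{x})$, the bundle $P$ is
generic and $\pi'$ is open, it is true for a dense set of points $p'$.
Therefore the identity of pointwise products
\[
T(e_{1}e_{2})\,T(e_{3})=T(e_{1}e_{3})\,T(e_{2}),
\qquad e_{1},e_{2},e_{3}\in\Cc(P),
\]
holds on a dense subset of $P'$, and hence everywhere. Now take any $p'$,
choose $e_{3}$ with $u_{p'}(e_{3})=1$, and put $\xi(f)=u_{p'}(fe_{3})$.
The identity gives $fu_{p'}=\xi(f)u_{p'}$ for all $f\in\Cc(P)$. So every
$f$ is equal to $\xi(f)$ on the support of $u_{p'}$. Hence this support is
a single point $\nu(p')$, and $u_{p'}=c(p')\,\delta_{\nu(p')}$ with
$c(p')\neq0$.

(v) We have shown that $Te=c\cdot(e\circ\nu)$. By Lemma \ref{smooth} the
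maps $c$ and $\nu$ are smooth. By (i), $\nu$ is a map over $X$ and over
$N$. By (\ref{equiv}), $\nu(p'h)=\nu(p')h$ and $c(p'h)=c(p')$. So $\nu$ is
an isomorphism of principal bundles and $c$ descends to $X$. We take
$\kappa=\nu^{-1}$ and let $\ell$ be the multiplication by $c$.
\end{proof}

\subsection{Construction of the bundle}

\begin{lem}\label{glue}
Let $E$ be a generic bimodule of rank one. There are a generic principal
$H$-bundle $P$ over the manifold $M$, a line bundle $\Lambda$ over $M$,
and a topological isomorphism $\Cc(P,\Lambda)\ra E$ which is linear over
$\Ci(M)$ and over $B$.
\end{lem}

\begin{proof}
Cover $M$ by generic charts $(U_{i},\psi_{i},\iota_{i})$. Over
$U_{ij}=U_{i}\cap U_{j}$, both $\iota_{i}$ and $\iota_{j}$ restrict to
bijections onto $\Cc(U_{ij})E$. The transition map
$\iota_{j}^{-1}\iota_{i}$ has closed graph, so it is a topological
isomorphism. By Proposition \ref{key} it is induced by an isomorphism
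$\psi_{i}^{*}H\ra\psi_{j}^{*}H$ over $U_{ij}$ and a smooth function
$U_{ij}\ra\FF^{\times}$. By uniqueness these data form cocycles, which
define $P$ and $\Lambda$. A partition of unity assembles the $\iota_{i}$
into a continuous injection $\Cc(P,\Lambda)\ra E$. It is onto because
$E=AE=\Cc(M)E$, and it is open by the open mapping theorem.
\end{proof}

\subsection{Construction of the action of $G$}

\begin{prop}\label{action}
Let $P$ be a generic principal $H$-bundle over $M$ and let $\Lambda$ be a
line bundle over $M$. Suppose that the $\Ci(M)$-$B$-bimodule
$E=\Cc(P,\Lambda)$ carries a left action of $A$ which makes it a bimodule
of rank one. Then there are unique actions of $G$ on $P$ and on $\Lambda$
for which $(P,\Lambda)$ is a twisted principal $H$-bundle over $G$ and the
action of $A$ is given by (\ref{left}).
\end{prop}

\begin{proof}
(i) \emph{Bisections act on $E$.} For an open set $U\subset M$ write
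$A_{U}=\Cc(t^{-1}(U))$ and $E_{U}=\Cc(P|_{U},\Lambda)$, so that
$E_{U}=A_{U}E$. Let $b\colon U\ra G$ be a local bisection and let
$\beta=t\circ b\colon U\ra U'$ be the associated diffeomorphism. Left
translation by $b$ is the isomorphism $\delta_{b}\colon A_{U}\ra A_{U'}$
given by $(\delta_{b}a)(b(t(k))k)=a(k)$. It commutes with right
convolution. Define
\[
T_{b}\colon E_{U}\ra E_{U'},\qquad
T_{b}\Big(\sum a_{i}e_{i}\Big)=\sum(\delta_{b}a_{i})e_{i}
\qquad(a_{i}\in A_{U}).
\]
Let $C\subset U$ be compact. Choose $f\in\Cc(U)$ equal to $1$ on $C$, and
a sequence $a_{n}$ as in (\ref{approx}). If $e=\sum a_{i}e_{i}$ with
$t(\supp a_{i})\subset C$, then
\[
(\delta_{b}a_{n})e=\sum\delta_{b}(a_{n}a_{i})\,e_{i}
\longrightarrow\sum(\delta_{b}a_{i})e_{i}.
\]
This shows that $T_{b}$ is well defined. Every $e$ supported over the
interior of $C$ has such an expression. So by the Banach--Steinhaus
theorem $T_{b}$ is continuous on the sections supported in any fixed
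compact set, and hence on $E_{U}$. Its inverse is the operator of the
inverse bisection. Moreover, $T_{b}$ is $B$-linear and
$T_{b}(f'e)=(f'\circ\beta^{-1})T_{b}e$ for $f'\in\Ci(U)$. Proposition
\ref{key} provides isomorphisms $\kappa_{b}\colon P|_{U}\ra P|_{U'}$ and
$\ell_{b}\colon\Lambda|_{U}\ra\Lambda|_{U'}$ over $\beta$ with
$(T_{b}e)(\kappa_{b}(p))=\ell_{b}(e(p))$.

(ii) \emph{Arrows act on $P$ and $\Lambda$.} Let $g\in G(x,y)$. Choose $b$
with $b(x)=g$, and let $g$ act on $P_{x}$ by $\kappa_{b}$ and on
$\Lambda_{x}$ by $\ell_{b}$. We claim that if $a,a'\in A$ satisfy
$a'(gk)=a(k)$ for all $k\in G^{x}$, then
\begin{equation}\label{star}
(a'e)(gp)=g\cdot(ae)(p)\qquad\text{for all }e\in E,\ p\in P_{x}.
\end{equation}
Indeed, take $f\in\Cc(U)$ with $f(x)=1$. Then $a'-\delta_{b}(fa)$ vanishes
on $G^{y}$, so it belongs to $\fm_{y}A$. Hence $a'e$ and $T_{b}(fae)$
agree on $P_{y}$, which proves the claim.

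Every $a$ admits such an $a'$, and $E=AE$. So (\ref{star}) determines the
action of $g$ on $P_{x}$ and on $\Lambda_{x}$. In particular, this action
does not depend on $b$. It also follows from (\ref{star}) that units act
trivially and that the actions respect composition. The action on $P$
commutes with that of $H$, since each $\kappa_{b}$ does.

(iii) \emph{The actions are smooth.} As $t$ is a submersion, any arrow has
a neighbourhood parametrized by a diffeomorphism
$(\theta,y)\mapsto g_{\theta}(y)$ on $\Theta\times W$, where $\Theta$ is
open in a Euclidean space, $W$ is open in $M$ and $t(g_{\theta}(y))=y$.
For $a\in A$ and $f\in\Cc(W)$ put
\[
a_{\theta}(k)=f(t(k))\,a\big(g_{\theta}(t(k))^{-1}k\big).
\]
The map $\theta\mapsto a_{\theta}$ is smooth with values in $A$. By
separate continuity, $\theta\mapsto a_{\theta}e$ is smooth with values in
$E$ for each $e\in E$. Thus $(a_{\theta}e)(p)$ is a smooth function of
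$(\theta,p)$. By (\ref{star}) it equals
\[
f(\pi(p))\;g\cdot(ae)(g^{-1}p),\qquad g=g_{\theta}(\pi(p)).
\]
Since $E=AE$, the map $(g,p)\mapsto g\cdot e(g^{-1}p)$ is smooth on
$G\times^{t,\pi}_{M}P$ for every $e\in E$. Lemma \ref{smooth}, applied in
local trivializations of $\Lambda$, shows that both actions are smooth.

(iv) \emph{The action of $A$ is given by (\ref{left}).} It suffices to
check this on elements $a_{1}e$. Fix $p\in P_{y}$. The value $(a'e)(p)$
depends only on $a'|_{G^{y}}$, and it is a continuous linear function of
this restriction. In $\Cc(G^{y})$ we have
\[
(aa_{1})|_{G^{y}}=\int_{G^{y}}a(k)\,a_{1}(k^{-1}\,\cdot\,)\,d\lambda^{y}(k).
\]
Applying the linear function under the integral and using (\ref{star}), we
get
\[
(aa_{1}e)(p)=\int_{G^{y}}a(k)\,k\cdot(a_{1}e)(k^{-1}p)\,d\lambda^{y}(k),
\]
as required.

Conversely, any actions for which (\ref{left}) holds satisfy (\ref{star}),
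by the left invariance of $\lambda$. This gives uniqueness.
\end{proof}

\section{The equivalence and the reconstruction of Lie groupoids}

We can now prove the main result.

\begin{theo}\label{main}
Let $G$ and $H$ be Lie groupoids.

(i) Every generic $\Cc(G)$-$\Cc(H)$-bimodule of rank one is isomorphic to
$\Cc(P,\Lambda)$ for a twisted principal $H$-bundle $(P,\Lambda)$ over $G$
with $P$ generic.

(ii) If $P$ is generic, every isomorphism of bimodules
$\Cc(P,\Lambda)\ra\Cc(P',\Lambda')$ is induced by a unique isomorphism
$(P,\Lambda)\ra(P',\Lambda')$.

(iii) The following conditions on $H$ are equivalent:
\begin{enumerate}
\item[(a)] all isotropy groups of $H$ have trivial units;
\item[(b)] for every Lie groupoid $G$, the functor $\Cc$ is an equivalence
from the groupoid of twisted principal $H$-bundles over $G$ to the
groupoid of $\Cc(G)$-$\Cc(H)$-bimodules of rank one.
\end{enumerate}
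\end{theo}

\begin{proof}
Part (i) follows from Lemma \ref{glue} and Proposition \ref{action}. In
(ii), Proposition \ref{key} gives a unique pair of isomorphisms
$(\kappa,\ell)$ over $M$. They are $G$-equivariant by the uniqueness in
Proposition \ref{action}. Together, (i) and (ii) show that (a) implies
(b).

Suppose that $u$ is a nontrivial unit of $\Ed(H(y,y))$. Let $G$ be the
trivial group and $P=H^{y}$. Then
\[
(u*e)(p)=\langle u(l),e(l^{-1}p)\rangle
\]
defines an automorphism of the bimodule $\Cc(P)$. The functional
$e\mapsto(u*e)(1_{y})$ is not a multiple of a Dirac mass, so this
automorphism is not induced by one of the twisted bundle. Thus (b) fails.
\end{proof}

In particular, on Lie groupoids which satisfy (a), convolution is faithful
on the Morita category, and its image consists, up to twisting by line
bundles, of the bimodules of rank one. If an isotropy group $H(y,y)$ has a
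nontrivial compact subgroup, then even essential surjectivity fails. To
see this, let the generator of $G=\ZZ$ act on $\Cc(H^{y})$ by the unit
$\delta_{1}+p$ from the proof of Theorem \ref{units}. It has the
eigenvalues $1$ and $2$. On the other hand, all eigenvalues of a scalar
multiple of a translation have the same modulus.

We turn to the groupoids themselves. Let $F\colon G\ra H$ be an isomorphism
over $\beta\colon M\ra N$, and let $c\colon G\ra\FF^{\times}$ be a smooth
homomorphism. They define an isomorphism of topological algebras
$\theta\colon\Cc(G)\ra\Cc(H)$ by
\begin{equation}\label{geom}
\theta(a)\,\mu^{\beta(x)}=F_{*}(c\,a\,\lambda^{x}),\qquad x\in M .
\end{equation}
We call such an isomorphism \emph{geometric}.

\begin{theo}\label{iso}
Let $H$ be a Lie groupoid whose rigid points are dense, and let $G$ be an
arbitrary Lie groupoid. Let $\theta\colon\Cc(G)\ra\Cc(H)$ be an
isomorphism of topological algebras. Suppose that there is an isomorphism
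of algebras $\theta_{0}\colon\Ci(M)\ra\Ci(N)$ with
$\theta(fa)=\theta_{0}(f)\theta(a)$ for all $f$ and $a$. Then $\theta$ is
geometric. In particular, $G$ and $H$ are isomorphic.
\end{theo}

\begin{proof}
We have $\theta_{0}(f)=f\circ\beta^{-1}$ for a diffeomorphism
$\beta\colon M\ra N$. Let $A$ act on $B=\Cc(\beta^{*}H)$ through $\theta$.
This is a generic bimodule of rank one, with a single chart. By
Proposition \ref{action}, the action of $A$ comes from actions of $G$ on
$\beta^{*}H$ and on the trivial line bundle. The first is left
multiplication through a smooth functor $F\colon G\ra H$ over $\beta$. The
second is a smooth homomorphism $c\colon G\ra\FF^{\times}$. Evaluating
(\ref{left}) at $p=1_{\beta(x)}$ gives (\ref{geom}). It remains to show
that $F$ is a diffeomorphism.

Since $\theta(\fm_{x}A)=\fm_{\beta(x)}B$, formula (\ref{geom}) defines a
bijection
\[
\theta_{x}\colon\Cc(G^{x})\ra\Cc(H^{\beta(x)}).
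\]
The support of $\theta_{x}(a)$ lies in $F(\supp a)$, so
$F\colon G^{x}\ra H^{\beta(x)}$ is onto. If $g\in G(x,x)$ and $F(g)$ is a
unit, then $\theta_{x}(a(g^{-1}\,\cdot\,))=c(g)\theta_{x}(a)$. Hence
$a(g^{-1}\,\cdot\,)=c(g)a$ for all $a$, and $g=1_{x}$. As $\beta$ is
bijective, it follows that $F$ is bijective.

The functor $F$ sends local bisections to local bisections, and it
intertwines the corresponding right translations. These act transitively
on $G^{x}$. So the bijection $G^{x}\ra H^{\beta(x)}$ has constant rank,
and it is a diffeomorphism. Since the target maps are submersions and
$\beta$ is a diffeomorphism, $F$ is a diffeomorphism.
\end{proof}

In the following cases the hypothesis on the base algebras can be dropped.

\begin{cor}\label{groups}
(i) Let $H$ be a simply connected solvable Lie group and $G$ any Lie
groupoid. Then every isomorphism of topological algebras
$\Cc(G)\ra\Cc(H)$ is geometric. In particular, if one exists, then $G$ is
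a Lie group isomorphic to $H$.

(ii) Let $G$ and $H$ be bundles of Lie groups, that is, Lie groupoids with
$s=t$. If both have a dense set of rigid points, then every isomorphism of
topological algebras $\Cc(G)\ra\Cc(H)$ is geometric.
\end{cor}

\begin{proof}
(i) By Proposition \ref{titch}, the algebra $\Cc(H)\subset\Ed(H)$ has no
zero divisors. If $M$ had two points, there would be nonzero $a,a'\in A$
with $s(\supp a)\cap t(\supp a')=\emptyset$, and then $aa'=0$. So $M$ is a
point. Now apply Theorems \ref{units} and \ref{iso}.

(ii) Let $\theta$ be an isomorphism, and for $f\in\Ci(M)$ put
$T_{f}(e)=\theta(f\,\theta^{-1}(e))$. This operator on $B$ is continuous
and right $B$-linear. As in step (i) of the proof of Proposition
\ref{key}, it commutes with multiplication by functions pulled back along
$s$, and hence along $t$. If $f>0$, then $T_{f}$ and $T_{f}+1=T_{f+1}$ are
both invertible. By Proposition \ref{key}, for each $p\in H$ the
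functionals $e\mapsto(T_{f}e)(p)$ and $e\mapsto(T_{f}e)(p)+e(p)$ are both
nonzero multiples of Dirac masses. So the first is supported at $p$, and
$T_{f}$ is the multiplication by an element of $\Ci(N)$. Positive
functions span $\Ci(M)$, so this holds for every $f$. By symmetry we
obtain an isomorphism $\theta_{0}$, and Theorem \ref{iso} applies.
\end{proof}

\begin{ex}\rm
(1) Theorem \ref{iso} applies to every Hausdorff Lie groupoid with trivial
isotropy on a dense set. This includes the action groupoid of any action
of a Lie group which is free on a dense set, whatever its singular
stabilizers are. It also includes the tangent groupoid of a manifold.

(2) Let a simply connected solvable Lie group act on a manifold. All
stabilizers have trivial units by Theorem \ref{units}. So the action
groupoid satisfies condition (a) of Theorem \ref{main}, and Theorem
\ref{iso} applies to it.

(3) In particular, let $X$ and $Y$ be complete vector fields on $M$ and
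$N$, with no assumption on their zeros or periodic orbits. The algebras
$\Cc(\RR\ltimes M)$ and $\Cc(\RR\ltimes N)$ are topologically isomorphic,
compatibly with the base algebras, if and only if $\beta_{*}X=\rho Y$ for
a diffeomorphism $\beta$ and a nowhere vanishing smooth function $\rho$.
Indeed, this condition says that the Lie algebroids are isomorphic, and
both groupoids have simply connected source fibres.
\end{ex}

We conclude by showing that Definition \ref{rankone}(ii) cannot be
replaced by invertibility, even when all isotropy groups have trivial
units.

\begin{ex}\rm\label{gamma}
Let $\FF=\CC$ and $G=H=\RR$. The Fourier transform identifies $\Ed(\RR)$
with the algebra of entire functions bounded by
$C(1+|z|)^{n}e^{R|\mathrm{Im}\,z|}$ for some constants $C$, $n$ and $R$.
Put
\[
g_{1}(z)=\frac{\pi}{\Gamma(z+\frac12)\Gamma(1-z)},\qquad
g_{2}(z)=\frac{\pi}{\Gamma(z)\Gamma(\frac12-z)}=z\,g_{1}(z+\tfrac12).
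\]
By the reflection formula,
\[
g_{1}(z)=\sin\pi z\,\frac{\Gamma(z)}{\Gamma(z+\frac12)}
=\cos\pi z\,\frac{\Gamma(\frac12-z)}{\Gamma(1-z)},
\qquad g_{1}g_{2}=\sin\pi z\cos\pi z .
\]
Stirling's formula, applied to the first expression for
$\mathrm{Re}\,z\ge\frac14$ and to the second for
$\mathrm{Re}\,z\le\frac14$, shows that $g_{1}$ and $g_{2}$ belong to the
algebra. The matrix
\[
Q=\begin{pmatrix}\sin^{2}\pi z&g_{1}\cos\pi z\\
g_{2}\sin\pi z&\cos^{2}\pi z\end{pmatrix}
\]
has trace $1$ and determinant $0$. It is therefore an idempotent of rank
one over the commutative ring $\Ed(\RR)$, and $E=Q\,\Cc(\RR)^{2}$ is an
invertible $\Cc(\RR)$-bimodule. For every $z$, the image of $Q(z)$ is
spanned by the vector $(1/\Gamma(1-z),\,1/\Gamma(\frac12-z))$.

Suppose that $E$ were isomorphic to $\Cc(\RR)$ as a topological right
module. The isomorphism would be convolution with a pair of compactly
supported distributions, whose Fourier transforms span the image of $Q(z)$
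for every $z$. The first transform would be an entire function of
exponential type whose zeros are exactly $1,2,3,\dots$, all simple. This
is impossible. By Lindel\"of's theorem \cite{Lev}, the sums
$\sum_{0<|z_{j}|\le r}1/z_{j}$ over the zeros of such a function are
bounded in $r$. So $E$ does not come from a twisted principal bundle.
\end{ex}

\begin{thebibliography}{99}

\bibitem{AB} D. Aretz, C. Blohmann,
Functoriality of bornological groupoid convolution, arXiv:2508.11005.

\bibitem{BB} I. Belti\c{t}\u{a}, D. Belti\c{t}\u{a},
On the isomorphism problem for $C^{*}$-algebras of nilpotent Lie groups,
arXiv:1804.05562.

\bibitem{CPRW} R. Campos, D. Petersen, D. Robert-Nicoud, F. Wierstra,
Lie, associative and commutative quasi-isomorphism, arXiv:1904.03585.

\bibitem{CRST} T. M. Carlsen, E. Ruiz, A. Sims, M. Tomforde,
Reconstruction of groupoids and $C^{*}$-rigidity of dynamical systems,
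Adv. Math. 390 (2021).

\bibitem{Con} A. Connes, Noncommutative Geometry, Academic Press, 1994.

\bibitem{Fra} M. D. Francis,
A Dixmier--Malliavin theorem for Lie groupoids, J. Lie Theory 32 (2022).

\bibitem{Fra2} M. D. Francis,
The smooth algebra of a one-dimensional singular foliation, preprint, 2020.

\bibitem{Gar} {\L}. Garncarek,
The problem of zero divisors in convolution algebras of supersolvable Lie
groups, arXiv:1110.3692.

\bibitem{Gro} A. Grothendieck,
Produits tensoriels topologiques et espaces nucl\'eaires,
Mem. Amer. Math. Soc. 16 (1955).

\bibitem{Hig} G. Higman, The units of group-rings,
Proc. London Math. Soc. 46 (1940), 231--248.

\bibitem{Hor} L. H\"ormander,
The Analysis of Linear Partial Differential Operators I, Springer, 1983.

\bibitem{Kal} J. Kali\v{s}nik,
Locally convex bialgebroid of an action Lie groupoid, preprint.

\bibitem{KM} J. Kali\v{s}nik, J. Mr\v{c}un,
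Equivalence between the Morita categories of \'etale Lie groupoids and of
locally grouplike Hopf algebroids, arXiv:math/0703374.

\bibitem{KM2} J. Kali\v{s}nik, J. Mr\v{c}un,
Convolution bialgebra of a Lie groupoid and transversal distributions,
J. Geom. Phys. 180 (2022).

\bibitem{LMV} J.-M. Lescure, D. Manchon, S. Vassout,
About the convolution of distributions on groupoids,
J. Noncommut. Geom. 11 (2017).

\bibitem{Lev} B. Ya. Levin, Lectures on Entire Functions,
Amer. Math. Soc., 1996.

\bibitem{MM} I. Moerdijk, J. Mr\v{c}un,
Introduction to Foliations and Lie Groupoids,
Cambridge University Press, 2003.

\bibitem{Mrc} J. Mr\v{c}un,
On duality between \'etale groupoids and Hopf algebroids,
J. Pure Appl. Algebra 210 (2007), 267--282.

\bibitem{Ren} J. Renault, Cartan subalgebras in $C^{*}$-algebras,
Irish Math. Soc. Bull. 61 (2008), 29--63.

\bibitem{Ste} B. Steinberg,
Diagonal-preserving isomorphisms of \'etale groupoid algebras,
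J. Algebra 518 (2019), 412--439.

\end{thebibliography}

\end{document}
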